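# The energy singularity between one and two dimensions in the spin-1/2 Heisenberg antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the ground state energy per site $e(\alpha)$ of an infinite plane of spin-1/2 Heisenberg chains with interchain coupling $\alpha$. We prove that $e(0)-e(\alpha)\ge c\,\alpha^2\ln^2|\alpha|$, so that the second derivative diverges at the one-dimensional point at least like a squared logarithm. With the published asymptotics of a single chain as the only further input, we show that this order is exact, with amplitude $3/(8\pi^3)$, and we bound the staggered magnetization.

## I. INTRODUCTION

The spin-1/2 Heisenberg antiferromagnet has Néel order on the isotropic square lattice [1] and none on the chain. Series expansions, mean-field theory and Monte Carlo data suggest that the order survives at every positive interchain coupling $\alpha$ [2,3]. This coupling has scaling dimension one, so the singular part of the energy should be of order $\alpha^2$ up to logarithms [2,4]. The logarithms decide whether the energy has a second derivative at the one-dimensional (1D) point.

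Fledderjohann, Mütter, Yang and Karbach [5] took up this question on helical lattices of $N$ sites with couplings $(1\pm\theta)/2$. From sum rules and data for $N\le28$ they concluded that $d^2e_0/d\theta^2$ diverges like $\ln N$ at $\theta=1$, and likewise the slope of the squared staggered magnetization $m^{\dagger2}$. We know of no published proof of either divergence. The closest rigorous result, the two-arm exponent of the related $q=4$ random-cluster model [6], fixes a power law but not its logarithms.

Here we work in the thermodynamic limit. Put $\alpha=(1-\theta)/(1+\theta)$, $D(\alpha)=e(0)-e(\alpha)$ and $\Lambda=\ln(1/|\alpha|)$. The main result is that, for small $\alpha$ of either sign,

$$D(\alpha)\ge c\,\alpha^2\Lambda^2 . \tag{1.1}$$

It is proved in Sec. III and requires no hypothesis. In Secs. IV and V we obtain

$$D(\alpha)=\frac{3}{8\pi^3}\,\alpha^2\Lambda^2\,[1+o(1)], \tag{1.2}$$

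$$m^\dagger(\alpha)^2\le C|\alpha|\Lambda^{3/2}. \tag{1.3}$$

These two statements use the single-chain results (4.8)–(4.10), which come from field theory and the Bethe ansatz [7–9] and which we do not prove. The passage from the chain to the plane is rigorous and does not assume Néel order. Section V also contains a field-theoretic calculation for the helical lattices, which corrects both laws of Ref. [5].

The divergence originates in the lowest triplet of a finite ring. This state is treated in Sec. VI and the Appendix.

## II. THE INTERPOLATING HAMILTONIAN

On an $L\times L'$ torus with even $L,L'\ge4$ let

$$H(\alpha)=H_0+\alpha V,\qquad H_0=\sum_{x,y}\mathbf S_{x,y}\cdot\mathbf S_{x+1,y},\qquad V=\sum_{x,y}\mathbf S_{x,y}\cdot\mathbf S_{x,y+1}. \tag{2.1}$$

We write $e(\alpha)$ for the limiting ground state energy per site and $f(\alpha,T)$ for the free energy per site. The energy considered in Ref. [5] is

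$$e_0(\theta)=\tfrac12(1+\theta)\,[e(0)-D(\alpha)]. \tag{2.2}$$

By (1.1), its second difference quotient at $\theta=1$ with step $\epsilon$ is below $-c\ln^2\epsilon$. By (1.2), it is asymptotic to $-(3/16\pi^3)\ln^2\epsilon$.

Let $\mathbf n=(-1)^{x+y}\mathbf S$ for $\alpha>0$ and $\mathbf n=(-1)^x\mathbf S$ for $\alpha<0$. In both cases $\alpha V=-|\alpha|\sum\mathbf n_{x,y}\cdot\mathbf n_{x,y+1}$. Points of space and imaginary time are labelled $1,2,\dots$, and the time-ordered correlation is

$$\langle n^i_1n^j_2\rangle=\delta_{ij}G_{12}. \tag{2.3}$$

A space-time integral includes the sum over sites. The positive constants $c,C$ do not depend on sizes, coupling or temperature, and $a\asymp b$ means $cb\le a\le Cb$.

## III. THE SECOND DERIVATIVE OF THE GROUND STATE ENERGY

Let $\Psi_0$ be the normalized ground state of an even ring of $N$ sites, $\Psi_t$ the lowest state with $S^z=1$, and $\omega_N$ their energy difference. Section VI proves that, for large $N$,

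$$F_N^2\equiv|\langle\Psi_t|S_1^+|\Psi_0\rangle|^2\ge c\,\frac{\sqrt{\ln N}}N,\qquad \omega_N\le\frac CN . \tag{3.1}$$

We first carry this information to a long chain and then construct a trial state for the plane.

### A. From short rings to a long chain

In the loop representation of a ring [10], $4G_{12}$ is the probability that points 1 and 2 lie on one loop. Projecting the ground state from a dimer state places the loops on a long cylinder. They are the cluster boundaries of the self-dual quantum random-cluster model with $q=4$.

For this model, Theorem 1.5 of Ref. [11] bounds the crossing probability of a rectangle of fixed shape away from 0 and 1. The bounds are uniform in the size of the rectangle and in boundary conditions imposed at a proportional distance. Let $\mathcal B_r$ be the box $|x|,|\tau|\le r$ in a ring of at least $8r$ sites. We need three standard consequences [12].

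1. The probability of an event in $\mathcal B_r$ changes by at most a constant factor when the boundary condition on $\mathcal B_{2r}$ is changed.
2. The probability $P_r$ that the loop through the center leaves $\mathcal B_r$ is at most $Cr^{-b}$, for some $b>0$.
3. The number of loops joining $\mathcal B_r$ to the outside of $\mathcal B_{2r}$ has bounded mean.

For the first, note that any boundary condition has an increasing density $Y$ relative to the free one. The conditional mean of $Y$, given the configuration in $\mathcal B_r$, lies between its values for the empty and the full box. These two are comparable. Indeed, a dual circuit surrounds the full box with probability at least $c$ in the weighted measure, and given the innermost such circuit the mean of $Y$ is at most its value for the empty box. The other two statements hold because each further dyadic annulus, and each further crossing cluster, costs a factor $1-c$.

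By the first statement, $P_r$ is independent of the ring up to constants. On the ring of $N$ sites,

$$\tfrac12F_N^2e^{-N\omega_N}\le G(x=0,\tau=N)\le CP_{N/8}^2 ,$$

so $P_r^2\ge c\sqrt{\ln r}/r$.

Now take a ring with $L\gg r$. Let $l_i$ be the lengths, inside $\mathcal B_r$, of the loops counted in the third statement. The Cauchy–Schwarz inequality gives

$$4\int_{\mathcal B_r}\int_{\mathcal B_r}G_{12}\ge\Big\langle\sum_il_i^2\Big\rangle\ge c\Big\langle\sum_il_i\Big\rangle^2\ge c\,(r^2P_{3r})^2 .$$

By translation invariance, for large $r$,

$$\int_{\mathcal B_r}G\ge c\,r\sqrt{\ln r}. \tag{3.2}$$

Write $G=\int e^{ipx-\omega|\tau|}dS(p,\omega)$ with $dS\ge0$, and let $G_>$ be the part with $\omega\ge1/\xi$. The second statement gives $|G-G_>|\le e\,G(0,\xi)\le C\xi^{-b}$. Hence (3.2) implies

$$\int_{\mathcal B_{\xi^b}}\frac{G_>}{1+\max(|x|,|\tau|)}\ge c\ln^{3/2}\xi-C .$$

The square of the weight has integral $O(\ln\xi)$. A second use of Cauchy–Schwarz yields, for large $\xi$ and $L\to\infty$,

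$$\int G_>^2\ge c\ln^2\xi . \tag{3.3}$$

### B. The trial state

Let $\Omega$ be the ground state of $H_0$, with energy $E_0$, so that $\langle\Omega|V|\Omega\rangle=0$. Let $d\rho(\omega)$ be the spectral measure per site of $H_0-E_0$ in $V\Omega$. Since the chains are independent,

$$\int e^{-\omega\tau}d\rho(\omega)=3\sum_xG(x,\tau)^2 .$$

In momentum space the right-hand side is a sum of nonnegative terms. Keeping those in which both chains have excitation energy at least $1/\xi$, we find

$$\int_{\omega\ge1/\xi}\frac{d\rho(\omega)}\omega\ge\frac32\int G_>^2\ge c\ln^2\xi . \tag{3.4}$$

Borrowing the filter of quasi-adiabatic continuation [13], we take the state $e^{i\alpha\mathcal A}\Omega$ with

$$\mathcal A=\frac12\int dt\,\mathrm{sgn}(t)\,e^{-|t|/\xi}\,V(t),\qquad V(t)=e^{itH_0}Ve^{-itH_0}.$$

Then $\mathcal A\Omega=i\phi(H_0-E_0)V\Omega$, where $\phi(\omega)=\omega/(\omega^2+\xi^{-2})$. The energy per site has no term of first order in $\alpha$. Its second-order term is

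$$\alpha^2\int(\omega\phi^2-2\phi)\,d\rho\le-\alpha^2\int\phi\,d\rho\le-c\,\alpha^2\ln^2\xi . \tag{3.5}$$

The Taylor remainder of the total energy is at most

$$|\alpha|^3\Big(\big\|[\mathcal A,[\mathcal A,[\mathcal A,H_0]]]\big\|+\big\|[\mathcal A,[\mathcal A,V]]\big\|\Big),$$

and partial integration gives $i[H_0,\mathcal A]=-V+(2\xi)^{-1}\int e^{-|t|/\xi}V(t)\,dt$.

Each bond term of $V(t)$ acts on two chains only. By the Lieb–Robinson bound [14] it is supported within a distance $C|t|$, up to exponentially decaying tails. Therefore

$$\big\|[V(t_1),[V(t_2),V(t_3)]]\big\|\le CLL'\,(1+|t_1|+|t_2|+|t_3|)^2 ,$$

and the remainder per site is at most $C|\alpha|^3\xi^4$. The choice $\xi=|\alpha|^{-1/4}$ gives $D(\alpha)\ge c\alpha^2\Lambda^2-C\alpha^2$. This proves (1.1).

## IV. THE AMPLITUDE OF THE SINGULARITY

A matching upper bound requires control of all orders in $\alpha$. The formal expansion at positive temperature was developed in Ref. [15]. We control it here with a correlation inequality.

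### A. A four-point inequality

Rotation invariance gives

$$\langle n_1^in_2^jn_3^kn_4^l\rangle=A_1\delta_{ij}\delta_{kl}+A_2\delta_{ik}\delta_{jl}+A_3\delta_{il}\delta_{jk}.$$

Put $g_1=G_{12}G_{34}$, $g_2=G_{13}G_{24}$ and $g_3=G_{14}G_{23}$. We claim that, for all $\alpha$ and $T$, $G\ge0$ and

$$|A_i+A_j-g_i-g_j|\le2\sqrt{g_ig_j},\qquad i\ne j. \tag{4.1}$$

The proof uses the contraction method behind the Lee–Yang theorem [16], which has recently been applied to spectral gaps [17]. Call a polynomial *stable* if it has no zero when all its variables have positive real parts. A nonzero quadratic form with nonnegative coefficients is stable if and only if it has exactly one positive eigenvalue [18].

Rotate the spins about the $z$ axis so that $n^\pm$ becomes $S^\pm$. Encode an operator $O$ by $\sum O_{\sigma\sigma'}u^\sigma v^{\sigma'}$, with spin labels 0 and 1. A Trotter factor for one bond becomes

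$$p_1(1+u_1u_2v_1v_2)+p_2(u_1v_1+u_2v_2)+p_3(u_1v_2+u_2v_1).$$

Here $(p_1,p_2,p_3)=(1,1+\epsilon,\epsilon)$ for an antiferromagnetic bond and $(1+\epsilon,1,\epsilon)$ for a ferromagnetic one. All weights are nonnegative, so $G\ge0$.

Inverting $v_1,v_2$ turns this polynomial into a quadratic form. Its eigenvalues are proportional to $p_1+p_2+p_3$ and to the three numbers $p_i-p_j-p_k\le0$, so it is stable. The insertions $1+zS^\pm$ give $1+uv+zu$ and $1+uv+zv$, which are stable too.

Products and traces replace $P=P_{00}+P_{10}u+P_{01}v+P_{11}uv$ by $P_{00}+P_{11}$. This is the derivative of $uP(u,1/u)$ at $u=0$. By the theorems of Gauss–Lucas and Hurwitz it is stable or identically zero. Passing to the Trotter limit, we conclude that

$$\big\langle(1+z_1n_1^+)(1+z_2n_2^+)(1+z_3n_3^-)(1+z_4n_4^-)\big\rangle$$

is stable. Inverting $z_3,z_4$ gives a stable quadratic form in four variables, whose determinant must be nonpositive. That determinant is a positive multiple of $(A_2+A_3-g_2-g_3)^2-4g_2g_3$. Permuting the points proves (4.1).

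Let a prime denote $d/d|\alpha|$, and let 4 be the equal-time neighbor of 3 in the next chain. Duhamel's formula reads

$$G_{12}'=\int_3\,(3A_1+A_2+A_3-3g_1). \tag{4.2}$$

Since $3A_1+A_2+A_3=\frac32(A_1+A_2)+\frac32(A_1+A_3)-\frac12(A_2+A_3)$, we obtain

$$G_{12}'=\int_3(g_2+g_3+\mathcal R),\qquad|\mathcal R|\le3\sqrt{g_1g_2}+3\sqrt{g_1g_3}+\sqrt{g_2g_3}. \tag{4.3}$$

### B. The free energy

Let $T\le1/e$, $\ell=\ln(1/T)$ and $r=1+|x|+|\tau|$, with periodic distances. Define

$$w=\frac1{r(1+Tr)^2},\qquad W=\frac{w}{(1+|y|)^4},\qquad\|F\|=\sup\frac{|F|}W .$$

In a convolution, one of the two distances is at least half the total distance. Hence

$$W*W\le\frac CT\,W,\qquad\sqrt W*\sqrt W\le\frac C{T^{3/2}}\sqrt W,\qquad\int W\le\frac CT,\qquad\int W^2\le C\ell . \tag{4.4}$$

Let $G_T$ be the correlation at $\alpha=0$, which vanishes for $y\ne0$. Put

$$\kappa=\|G_T\|,\qquad X(T)=\int G_T^2,\qquad\delta=\frac{|\alpha|\kappa}T+\sqrt\ell\,\Big(\frac{|\alpha|\kappa}T\Big)^{3/2}.$$

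We show that, if $\delta$ is below an absolute constant, then

$$D_T(\alpha)\equiv f(0,T)-f(\alpha,T)=\tfrac32\alpha^2X(T)+O(\delta\,\alpha^2\kappa^2\ell), \tag{4.5}$$

uniformly in $L$ and $L'$.

Suppose that $\|G\|\le2\kappa$ for all couplings between 0 and $\alpha$. Let $G_\perp$ be the equal-time correlation on an interchain bond. Apply (4.3) with 1 and 2 on such a bond, so that $g_1=G_\perp^2$. By (4.4),

$$G_\perp'\le C\kappa^2\ell+C\frac\kappa T\,G_\perp ,\qquad\text{hence}\qquad G_\perp\le C|\alpha|\kappa^2\ell . \tag{4.6}$$

For general points $g_1=G_{12}G_\perp$, and (4.3) and (4.4) give

$$\|G'\|\le C\kappa\Big(\frac\kappa T+\frac{\sqrt{\kappa G_\perp}}{T^{3/2}}\Big),\qquad\text{hence}\qquad\|G-G_T\|\le C\kappa\delta . \tag{4.7}$$

For small $\delta$ this improves the supposition to $\|G\|\le\frac32\kappa$. By continuity in the coupling, (4.6) and (4.7) therefore hold without it.

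Now return to $G_\perp'$. By (4.7), $\int g_2=X+O(\delta\kappa^2\ell)$. At least one factor of $g_3$, and at least two factors of $g_2g_3$, connect different chains. Each such factor is at most $C\kappa\delta W$, so $g_3$ and $\sqrt{g_2g_3}$ contribute $O(\delta\kappa^2\ell)$. By (4.6) the terms containing $g_1$ obey the same bound. Thus $G_\perp'=X+O(\delta\kappa^2\ell)$, and $f'=-3G_\perp$ gives (4.5).

### C. The ground state

The single-chain input enters only now. For a ring with $L\to\infty$ at fixed $T$, it consists of

$$\Phi(T)\equiv e(0)-f(0,T)\le CT^2, \tag{4.8}$$

$$G_T\le C\sqrt\ell\;w, \tag{4.9}$$

$$G_T=\frac{\sqrt{\ln s}}{(2\pi)^{3/2}\,s}\,[1+o(1)]\qquad(s\to\infty,\ Ts\to0), \tag{4.10}$$

where $s=\sqrt{x^2+v^2\tau^2}$ and $v=\pi/2$. Equation (4.8) follows from the low-temperature law $\Phi\simeq T^2/3$ [9]. The bound (4.9) is a weak form of the thermal correlator of Ref. [8], which decays exponentially beyond distances of order $1/T$. Equation (4.10) is the Affleck–Lukyanov law [7] at distances short compared with $1/T$.

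It follows that $\kappa\le C\sqrt\ell$ and

$$X(T)\simeq\frac{2\pi}{v(2\pi)^3}\int_1^{1/T}\frac{ds}s\ln s=\frac{\ell^2}{4\pi^3}. \tag{4.11}$$

It remains to remove the temperature. On one side, $f(\alpha,T)\le e(\alpha)$. On the other, for $0<\eta<1$,

$$H\big((1-\eta)\alpha\big)=\eta H_0+(1-\eta)H(\alpha).$$

Bounding the last operator by its lowest eigenvalue gives $f((1-\eta)\alpha,T)\ge\eta f(0,T/\eta)+(1-\eta)e(\alpha)$. Together,

$$D_T\big((1-\eta)\alpha\big)-\eta\,\Phi(T/\eta)\le D(\alpha)\le D_T(\alpha)+\Phi(T). \tag{4.12}$$

Choose $T=|\alpha|\Lambda^{9/10}$ and $\eta=\Lambda^{-1/10}$. Then $\delta=O(\Lambda^{-1/10})$, and

$$D(\alpha)=\tfrac32\alpha^2X(T)+O(\alpha^2\Lambda^{19/10}).$$

With (4.11) this is (1.2).

## V. THE FIRST DERIVATIVE OF THE STAGGERED MAGNETIZATION

### A. The thermodynamic limit

Let $m^{\dagger2}$ be the upper limit of $\langle(\sum\mathbf n)^2\rangle/(LL')^2$ in the ground state. Let $e(\alpha;h)$ be the energy after adding $-h\sum n^z$. The variational bound of Ref. [19] states that $hm^\dagger/\sqrt3\le e(\alpha)-e(\alpha;h)$ for $h>0$. Concavity gives $2e(\alpha;h)\ge e(2\alpha)+e(0;2h)$.

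The partition function is even in $h$ and has only imaginary zeros [16]. Its product representation gives $f(0,T;h)\ge f(0,T)-h^2\chi/2$, where $\chi=\int G_T\le C\sqrt\ell/T$. Therefore

$$\frac{hm^\dagger}{\sqrt3}\le\tfrac12D(2\alpha)+\tfrac12\Phi(T)+h^2\chi . \tag{5.1}$$

Taking $T=|\alpha|\Lambda$ and optimizing $h$ yields (1.3). The difference quotient of $m^{\dagger2}$ at $\theta=1$ thus grows at most like $\Lambda^{3/2}$.

### B. Helical lattices

In Ref. [5] the derivative is taken before $N\to\infty$. We treat this order of limits by field theory, to leading logarithmic accuracy. The calculation is not a mathematical proof, and nothing else depends on it.

Now $V=\sum_x\mathbf S_x\cdot\mathbf S_{x+k}$ acts on one ring of $N=k^2\pm1$ sites, with $k$ odd. In (4.2), the points 3 and 4 are a distance $k$ apart. At the SU(2)$_1$ fixed point $A_2+A_3=g_2g_3/g_1$, and cyclically. With the cross ratio $\zeta=z_{12}z_{34}/(z_{13}z_{24})$, where $z=x+iv\tau$, the integrand of (4.2) is

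$$g_1\,\frac{3(1-|1-\zeta|)^2-|\zeta|^2}{2|1-\zeta|}. \tag{5.2}$$

For small $\zeta$ its angular average is $g_1|\zeta|^2/4$.

Let points 1 and 2 be a distance $r\gg k$ apart. The leading contribution arises when the bond lies at a distance $s$ from either point, with $k\ll s\ll r$. There $|\zeta|=k/s$. The bond then acts as the marginal current–current operator, whose running supplies a factor $(\ln k/\ln s)^2$. Hence

$$\frac{d\ln G(r)}{d\alpha}\simeq\frac\pi v\,k^2G(k)\int_k^r\frac{ds}s\frac{\ln^2k}{\ln^2s}=2k^2G(k)\ln k\,\Big(1-\frac{\ln k}{\ln r}\Big).$$

Insert this and (4.10) into $m^{\dagger2}\simeq(6/N)\int^NG(r)\,dr$, and use $d\alpha/d\theta=-1/2$. Distances below $k$ contribute fewer logarithms, and we find

$$\frac{dm^{\dagger2}}{d\theta}\Big|_{\theta=1}\simeq-\frac{6k\ln^3k}{(2\pi)^3N}\int_1^2\big(t^{1/2}-t^{-1/2}\big)dt=-\frac{2-\sqrt2}{16\pi^3}\,\frac{\ln^3N}{\sqrt N}. \tag{5.3}$$

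This tends to zero, although its magnitude grows until $N\approx400$.

The divergence found in Ref. [5] rests on a pole ansatz, under which their function $\Sigma(1,\pi-2\pi l/N,\pi,N)$ falls like $1/l$. The magnitudes in their table for $l=1,\dots,4$ are 0.371, 0.106, 0.045 and 0.022. These fall roughly like $1/l^2$, as (5.3) requires.

For the energy, 1 and 2 also form a helical bond. If the two bonds are a distance $s$ apart, (5.2) reduces to $G(s)^2$ for $s\ll k$ and decays like $s^{-4}$ for $s\gg k$. The integral (4.11) is therefore cut off at $k$, and

$$\frac{d^2e_0}{d\theta^2}\Big|_{\theta=1}\simeq-\frac34\,\frac{\ln^2k}{4\pi^3}=-\frac3{64\pi^3}\ln^2N . \tag{5.4}$$

## VI. THE LOWEST EXCITATION IN THE SPIN 1 SECTOR OF THE 1D MODEL

We now prove (3.1). The order of $F_N$ is the one predicted by field theory [7]. Related determinants for two spinons at fixed rapidities were evaluated in Ref. [20]. The index $\sigma=1$ refers to $\Psi_0$, with roots $\lambda_j$, and $\sigma=2$ to $\Psi_t$, with roots $\mu_k$. In formulas valid for both states we write $x_j$ for the $M=N/2+1-\sigma$ roots.

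### A. The Bethe roots

We combine the continuity method of Yang and Yang with the counting-function equation of Destri and de Vega [21]. For anisotropy $\cos\gamma$, $0\le\gamma\le\pi/2$, put $\vartheta_a(x)=2\arctan(\tanh\gamma x\,\cot\gamma a)$. At $\gamma=0$ this means $2\arctan(x/a)$. The Bethe equations are

$$Z(x_j)=\pi(2j-M-1),\qquad Z(x)=N\vartheta_{1/2}(x)-\sum_j\vartheta_1(x-x_j). \tag{6.1}$$

We consider ordered roots, symmetric about zero. Define

$$n(x)=\#\{x_j<x\}-M/2,\qquad s=2\pi n-Z,\qquad K=\vartheta_1'/2\pi,\qquad p=\arctan\sinh\pi x .$$

The function $s$ jumps from $-\pi$ to $\pi$ at each root. Since $p+K*p=\vartheta_{1/2}$, the definition of $Z$ is equivalent to

$$Z=Np-R*s,\qquad\hat R(k)=\frac{\hat K}{1+\hat K}=\frac1{2\cosh(k/2)}\,\frac{\sinh(\frac\pi{2\gamma}-1)k}{\sinh(\frac\pi{2\gamma}-\frac12)k}. \tag{6.2}$$

Thus $R$ is the convolution of $1/(2\cosh\pi x)$ with a nonnegative function of mass at most one. In particular $\|R\|_1\le\frac12$ and $\|R'\|_1\le1$.

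Suppose that $\|s\|_\infty\le1.1\,\sigma\pi$, and put $q=N(\pi/2-|p|)$. To the right of the last root,

$$s=\pi(1-\sigma)+q+R*s. \tag{6.3}$$

So all roots lie where $q\ge0.45\,\sigma\pi$. For large $N$ we have $Z'\ge\pi N\sin(q/N)-1.1\,\sigma\pi>0$ wherever $q\ge0.4\,\sigma\pi$. Hence $|s|\le\pi$ between the extreme roots.

Beyond the last root, $s\le\pi$ holds by monotonicity while $q\ge0.4\,\sigma\pi$, and by (6.3) afterwards. Equation (6.3) also gives $s\ge-(\sigma-1)\pi-\|s\|_\infty/2$ there. The supposition therefore improves to

$$\|s\|_\infty\le\sigma\pi . \tag{6.4}$$

The explicit solution at $\gamma=\pi/2$ obeys (6.4). Under (6.4) the roots stay bounded and distinct, and the Jacobian

$$\mathcal J_{jk}=Z'(x_j)\delta_{jk}+2\pi K(x_j-x_k)$$

is positive definite, since $\hat K\ge0$. The solution thus continues to $\gamma=0$, with (6.4) preserved. Its Bethe vector is nonzero by Gaudin's norm formula. It is the lowest state of its sector at $\gamma=\pi/2$, and remains so because that state is always nondegenerate.

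The roots interlace, $\lambda_1<\mu_1<\lambda_2<\cdots$. This holds at $\gamma=\pi/2$. As long as it holds weakly, $Z_2-Z_1$ is an alternating sum of monotone terms, so $|Z_2-Z_1|<\pi$. By (6.1), this excludes a collision $\lambda_j=\mu_k$.

From now on $\gamma=0$ and $K=1/[\pi(1+x^2)]$. Let $B$ be the largest $\lambda_j$, and put $I=[-B,B]$ and $d(x)=B-|x|$. The bounds above give $e^{\pi B}\asymp N$, and the extreme $\mu_k$ have $d=O(1)$.

Between its extreme roots, $Z'\asymp e^{\pi d}$ and the higher derivatives of $Z$ are $O(e^{\pi d})$. There $s$ is a periodic function of $Z$ with mean zero. Two partial integrations give, for smooth $u$,

$$\Big|\int_Is\,u\,dx\Big|\le C\int_I\big(|u|+|u'|+|u''|\big)e^{-2\pi d}dx . \tag{6.5}$$

The energy is $N/4-\frac12\sum_j\vartheta'_{1/2}(x_j)$. Using (6.2),

$$\omega_N=\frac1{4\pi}\int p''(s_2-s_1)\,dx .$$

The derivatives of $p$ are $O(e^{-\pi|x|})$, so (6.4) and (6.5) give $\omega_N\le C/N$.

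### B. The transition matrix element

Let $Q(z)=\prod_j(z-x_j)$ and

$$\mathcal T(z)=\frac{(z+i/2)^NQ(z-i)+(z-i/2)^NQ(z+i)}{Q(z)},$$

$$\mathcal N=\prod_j|x_j-i/2|^N,\qquad\mathcal C=\prod_{j<k}\frac{(x_j-x_k)^2}{1+(x_j-x_k)^2}.$$

We use three results of the algebraic Bethe ansatz [22]. The squared norm of a Bethe vector is $\mathcal N^2\det\mathcal J/\mathcal C$. Up to a phase, $S_1^-$ acts on it by appending the rapidity $i/2$. Finally, for arbitrary rapidities $v_k$,

$$|\langle\lambda|v\rangle|=\mathcal N_1\left|\frac{\det\partial_{\lambda_j}\mathcal T_1(v_k)}{\det(v_k-\lambda_j)^{-1}}\right|. \tag{6.6}$$

By interlacing and symmetry,

$$\varrho(z)\equiv\frac{Q_1(z)}{Q_2(z)}=z-\sum_k\frac{r_k}{z-\mu_k},\qquad r_k>0 .$$

Put $h(x)=\mathrm{Im}\,\varrho(x+i)$ and $\varphi(x)=\arg\varrho(x+i)\in(0,\pi)$.

Take $v=(\mu,i/2)$ in (6.6), use the Bethe equations for $\mu$, and remove the factor $|\mu_k-i/2|^N|Q_2(\mu_k+i)/Q_1(\mu_k)|$ from column $k$. Up to phases, the columns are then the following linear forms in a polynomial $Y$, evaluated at $Y=Q_1(z)/(z-\lambda_j)$:

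$$\frac Y{Q_2}(\mu_k-i)-\frac Y{Q_2}(\mu_k+i)+2ih(\mu_k)\frac Y{Q_1}(\mu_k),\qquad\frac Y{Q_1}\Big(-\frac i2\Big)-\frac Y{Q_1}\Big(\frac i2\Big).$$

Change to the basis consisting of $Q_2$ and the polynomials $Q_2/(z-\mu_l)$. This produces the ratio of the Vandermonde determinants of $\lambda$ and $\mu$. On $Q_2$ only the last form is nonzero, with modulus $2/|\varrho(i/2)|$. The remaining block is $-i\mathcal L$, where

$$\mathcal L_{kl}=\frac{2h(\mu_k)}{r_k}\delta_{kl}-2\pi K(\mu_k-\mu_l).$$

Evaluating the Cauchy determinant in (6.6) and dividing by the norms, we get

$$F_N^2=4\,\frac{\mathcal C_1}{\mathcal C_2}\,\frac{(\det\mathcal L)^2}{\det\mathcal J_1\det\mathcal J_2},\qquad\frac{\mathcal C_1}{\mathcal C_2}=\prod_j\frac{|\varrho'(\lambda_j)|}{|\varrho(\lambda_j+i)|}\prod_k\frac{r_k}{|\varrho(\mu_k+i)|}. \tag{6.7}$$

For $N=2$ and $N=4$ this gives $1/2$ and $1/3$, in agreement with angular momentum algebra.

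On the real axis define

$$t(x)\equiv\left|\frac{\mathcal T_1}{\mathcal T_2}\right|=\left|\frac{\varrho(x+i)}{\varrho(x)}\,\frac{\cos(s_1/2)}{\cos(s_2/2)}\right|. \tag{6.8}$$

We have $\varphi=\pi/2-(Z_2-Z_1)/2$, so $(s_2-s_1)/2$ equals $\varphi$ modulo $\pi$. At the roots, (6.8) therefore becomes

$$\frac{|\varrho'(\lambda_j)|}{|\varrho(\lambda_j+i)|}=\frac{Z_1'}{2t\sin\varphi},\qquad\frac{r_k}{|\varrho(\mu_k+i)|}=\frac{2\sin\varphi}{tZ_2'}. \tag{6.9}$$

Let $\nu_\sigma$ be the measure with mass $2\pi/Z_\sigma'$ at each root of state $\sigma$, and let $\nu=\nu_2/t$. Then (6.7) reads

$$F_N^2=2\,\frac{\prod_k(t\sin\varphi)(\mu_k)}{\prod_j(t\sin\varphi)(\lambda_j)}\;\frac{\det(1-K\nu)^2}{\det(1+K\nu_1)\det(1+K\nu_2)}. \tag{6.10}$$

The Appendix shows that the ratio of products is $\asymp1$ and that

$$\det(1+K\nu_\sigma)\le Ce^{\pi B/6},\qquad\det(1-K\nu)\ge cB^{1/4}e^{-\pi B/3}. \tag{6.11}$$

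Hence $F_N^2\ge c\sqrt B\,e^{-\pi B}$, which completes the proof of (3.1).

## VII. SUMMARY AND CONCLUSIONS

We have determined how the ground state energy of a plane of spin-1/2 Heisenberg chains approaches the 1D limit.

1. The energy gain is at least $c\,\alpha^2\ln^2|\alpha|$, for either sign of $\alpha$. This is unconditional. It establishes in the thermodynamic limit the divergence of the second derivative proposed in Ref. [5], and excludes a single logarithm there.
2. Given the single-chain results (4.8)–(4.10), this order is exact, with amplitude $3/(8\pi^3)$. Under the same input, $m^{\dagger2}\le C|\alpha|\Lambda^{3/2}$.
3. On helical lattices at $\theta=1$, field theory gives a $\ln^2N$ divergence for the energy, while the slope of $m^{\dagger2}$ tends to zero.

We have no lower bound on $m^\dagger$. Whether Néel order persists at arbitrarily weak interchain coupling is not settled by these results.

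## APPENDIX: ESTIMATES OF THE DETERMINANTS

### 1. The functions $\varphi$, $h$ and $t$

By (6.2), $\varphi-\pi/2=R*(s_2-s_1)/2$. Also $|R^{(j)}(x)|\le C(1+|x|)^{-2-j}$. Using (6.5) inside $I$ and (6.4) outside, we obtain on $I$

$$|\varphi-\pi/2|\le\frac C{1+d},\qquad|\varphi'|\le\frac C{(1+d)^2}. \tag{A1}$$

The functions $\arg\varrho$ and $\pi-\arg\varrho$ are positive and harmonic in the upper half-plane. Harnack's inequality extends the bound $\sin\varphi\ge c$ from large $d$ to all of $I$.

Partial integration gives

$$\ln|\varrho(x+i)|=\tfrac12\ln|(x+i)^2-B^2|+\int_I(n_2-n_1)(y)\,\frac{y-x}{1+(y-x)^2}\,dy .$$

Here $\pi(n_2-n_1)=\frac12(s_2-s_1)-(\varphi-\pi/2)$. The first term contributes $O(1)$ by (6.5). So does the second, by (A1) and Cauchy–Schwarz. Hence

$$h\asymp\sqrt{B(1+d)}\quad\text{on }I. \tag{A2}$$

Next, $\ln|Q(x+i)/Q(x)|=\int U(x-y)\,dn(y)$ with $U=\frac12\ln(1+x^{-2})$. Fourier transformation gives $U-R*U=\ln\coth(\pi|x|/2)$. With (6.2) and (6.8) we find $\ln t=\psi_1-\psi_2$, where

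$$\psi(x)=\ln|2\cos(s/2)|-\mathrm{p.v.}\!\int\frac{s(y)\,dy}{2\sinh\pi(x-y)} .$$

Fix a large constant $d_0$. In the rectangle $|\mathrm{Re}\,y|\le B-d_0$, $0\le\mathrm{Im}\,y\le\frac14$, Eq. (6.2) gives $\mathrm{Im}\,Z\ge c\,e^{\pi d}\,\mathrm{Im}\,y$. So $\ln(1+e^{-is})=\ln(1\pm e^{iZ})$ is analytic there, and its imaginary part on the real axis is $-s/2$.

Move the integral to the three upper sides $\Gamma$ of the rectangle. The half residue absorbs the first term of $\psi$:

$$\psi(x)=\mathrm{Im}\int_\Gamma\frac{\ln(1\pm e^{iZ(y)})}{\sinh\pi(x-y)}\,dy-\int_{|y|>B-d_0}\frac{s(y)\,dy}{2\sinh\pi(x-y)} .$$

The logarithm is $O(\exp(-ce^{\pi d}))$ on the top side and has bounded integral on the vertical sides. Therefore

$$|\ln t|+|(\ln t)'|\le Ce^{-\pi d}\qquad(d\ge d_0+1). \tag{A3}$$

Only a bounded number of roots have $d<d_0+1$. They are separated by at least $c$, because $\sin\varphi\ge c$ and $|Z_2'|\le C$ there. At such a root, the logarithm of the left-hand side of (6.9) is an alternating sum of values of $U$ over the other roots. It is bounded by its two nearest terms, so $t\asymp1$ at these roots.

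On the rest of $I$, the function $\ln(t\sin\varphi)$ is bounded and has bounded total variation, by (A1) and (A3). Since the roots interlace, the ratio of products in (6.10) is $\asymp1$.

Finally, $2\pi\,dn=Z'dx+ds$. One partial integration, together with (A3), gives for each $\tilde\nu\in\{\nu,\nu_1,\nu_2\}$

$$\Big|\int u\,d\tilde\nu-\int_Iu\,dx\Big|\le C\int_I(|u|+|u'|)\,e^{-\pi d}dx . \tag{A4}$$

### 2. Passage to the continuum

Let $\Delta_\pm(l)=\det(1\pm K)$ on an interval of length $l$. Let $k_x$ be the Poisson kernel of width $\frac12$ centered at $x$, so that $\langle k_x,k_y\rangle=K(x-y)$. Put $T_{\tilde\nu}=\int|k_x\rangle\langle k_x|\,d\tilde\nu$, and define $T_I$ likewise with Lebesgue measure on $I$. Then $\det(1\pm K\tilde\nu)=\det(1\pm T_{\tilde\nu})$.

For positive operators, concavity gives

$$\ln\det X\le\ln\det Y+\mathrm{tr}\,Y^{-1}(X-Y). \tag{A5}$$

In both applications below, the trace is the difference in (A4) with $u(x)=\langle k_x,Y^{-1}k_x\rangle$.

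For $X=1+T_{\nu_\sigma}$ and $Y=1+T_I$, the functions $u$ and $u'$ are bounded. Thus

$$\det(1+K\nu_\sigma)\le C\Delta_+(2B). \tag{A6}$$

For $X=1-T_I$ and $Y=1-T_\nu$ we must bound the inverse. By (6.9), $\nu$ has mass $\pi r_k/h(\mu_k)$ at $\mu_k$, so $h=1+K\nu h$. For $f=hg$ this implies

$$\mathcal E\equiv\langle f,(1-K\nu)f\rangle_\nu=\int hg^2d\nu+\frac12\iint K(x-y)h(x)h(y)\,[g(x)-g(y)]^2\,d\nu\,d\nu .$$

Divide each half of $I$ into consecutive intervals $I_0,\dots,I_J$, with $1+d\asymp2^j$ on $I_j$ and $\nu(I_j)\asymp2^j$. This is possible by (A4). By (A2), $Khh\ge cB2^{-j}$ on $I_j\times(I_j\cup I_{j+1})$. The means $\bar g_j$ of $g$ therefore satisfy

$$\int_{I_j}(g-\bar g_j)^2d\nu\le\frac{C\mathcal E}B,\qquad(\bar g_j-\bar g_{j+1})^2\le\frac{C\mathcal E}{2^jB},\qquad\bar g_J^2\le\frac{C\mathcal E}{B^2}.$$

Telescoping gives $\bar g_j^2\le C\mathcal E/(2^jB)$, and so $\int_{I_j}f^2d\nu\le C2^j\mathcal E$. Summing with weights $4^{-j}$ yields $1-K\nu\ge c(1+d)^{-2}$ on $L^2(\nu)$.

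Now $u(x)=K(0)+\langle K_x,(1-K\nu)^{-1}K_x\rangle_\nu$ with $K_x=K(x-\cdot)$. Hence $|u|+|u'|\le C(1+d)^2$, and (A4) and (A5) give

$$\det(1-K\nu)\ge c\,\Delta_-(2B). \tag{A7}$$

### 3. The continuum determinants

For $\Delta_+$ we use the argument of Ref. [23]. Let $P$ project onto $[0,l]$, and let $f$ be a normalized eigenvector of $PKP$ with eigenvalue $m$. Taylor's formula gives

$$\ln(1+m)\le\langle f,\ln(1+K)f\rangle+\tfrac12\|(1-P)Kf\|^2 .$$

Summing over eigenvectors and using $\hat K=e^{-|k|}$,

$$\ln\Delta_+(l)\le\frac l{2\pi}\int\ln(1+e^{-|k|})\,dk+\frac12\int|x|K^2dx\le\frac{\pi l}{12}+C. \tag{A8}$$

For $\Delta_-$, the bound $\mathrm{tr}(PKP)^n\le l/(\pi n)$ gives $\ln\Delta_-\ge-\pi l/6$. To gain the logarithm, write $(1-K)^{-1}=1+\Gamma_l$ on $[0,l]$. Put $a(l)=\Gamma_l(0,l)\ge0$, $\phi_l=(1-K)^{-1}1$ and $y(l)=\phi_l(0)=\phi_l(l)$.

The resolvent obeys $\partial_l\Gamma_l(x,x')=\Gamma_l(x,l)\Gamma_l(l,x')$, and $(\ln\Delta_-)'=-\Gamma_l(0,0)$. These give Krein's relations

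$$(\ln\Delta_-)''=-a^2,\qquad y'=ay,\qquad\frac d{dl}\int_0^l\phi_l=y^2 .$$

The concave function $\ln\Delta_-$ has limiting slope at least $-\pi/6$. Therefore

$$\ln\Delta_-(l)\ge-\frac{\pi l}6+\int_0^lt\,a(t)^2dt .$$

Take a fixed bump function and dilate it to a function $f$ on $[0,l]$. Since $1-\hat K\le|k|$, we have $\langle f,(1-K)f\rangle\le C$. Hence

$$\int_0^l\phi_l\ge\frac{(\int f)^2}{\langle f,(1-K)f\rangle}\ge cl^2 .$$

As $y$ is increasing, $y^2\ge cl$, which means $\int_1^la\ge\frac12\ln l-C$. The inequality $ta^2\ge a-1/(4t)$ now gives

$$\ln\Delta_-(l)\ge-\frac{\pi l}6+\frac14\ln l-C. \tag{A9}$$

Equations (A6)–(A9) prove (6.11).
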